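\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\li}{li}
\DeclareMathOperator{\Rat}{Rat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\title[Rational maps with the same short multipliers]{Rotational symmetry and lower bounds for the periods that determine a multiplier spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For each $d\geq 2$ there is a least integer $m_d$ such that two complex rational maps of degree $d$ having the same multipliers up to period $m_d$ have the same multipliers in every period. Xie has asked for the value of $m_d$, and for lower and upper bounds. Although periods one and two determine a general map in any degree, we show that $m_d$ tends to infinity. More precisely, $m_d\geq d-1$ for prime $d$, while $m_d\geq(1-o(1))d$ for almost all $d$ and $m_d\gg d^{2/3}$ for all $d$. The last two bounds hold already for polynomials. The proof rests on an exact comparison of the multipliers of a map with those of its quotients by groups of rotations. We obtain no upper bound.
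\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The \emph{multiplier spectrum} of a rational function $f\in\CC(z)$ of degree $d\geq 2$ is the sequence $S_1(f),S_2(f),\ldots$, where $S_n(f)$ is the multiset of multipliers of the iterate $f^n$ at its $d^n+1$ fixed points. It is a conjugacy invariant, and very nearly a complete one. McMullen~\cite{mcmullen} proved that, outside the flexible Latt\`es families, only finitely many conjugacy classes share a given spectrum. Ji and Xie~\cite{jx2} proved that a general map shares its spectrum only with its conjugates.

This article concerns the number of terms of the sequence that are needed to determine all of it. A Noetherian argument, recalled in Section~\ref{background}, shows that there is a least integer $m_d\geq1$ such that, for all $f$ and $g$ of degree $d$,
\[
S_n(f)=S_n(g)\text{ for all }n\leq m_d\quad\Longrightarrow\quad S_n(f)=S_n(g)\text{ for all }n\geq 1.
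\]
That argument says nothing about the size of $m_d$. In his survey~\cite[Section~4]{xie}, Xie asks for its exact value, and also for lower and upper bounds. We write $m_d^{\poly}\leq m_d$ for the corresponding integer when $f$ and $g$ are required to be polynomials.

The known results might lead one to expect that $m_d$ is small. Milnor~\cite{milnor} showed that $S_1(f)$ determines a quadratic map, so that $m_2=1$. In every degree, $S_1$ and $S_2$ together determine a general polynomial, by work of Huguin~\cite{huguin}, and a general rational map, by recent work of G.-R.~Zhang~\cite{zhang2}. Our main result shows that nevertheless no bound for $m_d$ can be independent of the degree.

\begin{theorem}\label{th:main}
The integers $m_d$ and $m_d^{\poly}$ tend to infinity with $d$. More precisely:
\begin{enumerate}
\item[(a)] If $d$ is prime, then $m_d\geq d-1$.
\item[(b)] For every $\varepsilon>0$, we have $m_d^{\poly}\geq(1-\varepsilon)d$ for all $d$ outside a set of natural density zero.
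\item[(c)] There is an absolute constant $c>0$ such that $m_d^{\poly}\geq c\,d^{2/3}$ for all $d\geq2$.
\end{enumerate}
\end{theorem}

Theorem~\ref{th:main} decides whether $m_d$ is bounded, and supplies lower bounds of the kind Xie asks for. It does not determine $m_d$. We prove no upper bound, and that part of his question remains open.

Our examples come from the following construction. Call a triple $(N,a,R)$ \emph{admissible} if $N\geq1$ and $a\notin\{0,1\}$ are integers, $R\in\CC(z)$ is nonconstant with $R(0)\notin\{0,\infty\}$, and $z^aR(z)^N$ has a pole of order at least two at $\infty$. For each positive divisor $u$ of $N$, put
\begin{equation}\label{eq:fu}
f_u(z)=z^aR(z^u)^{N/u}.
\end{equation}
These maps all have the same degree, and their spectra are related as follows.

\begin{theorem}\label{th:compare}
Let $(N,a,R)$ be admissible, let $u$ and $v$ be positive divisors of $N$, and let $n\geq1$. If
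\begin{equation}\label{eq:gcd}
\gcd(u,a^n-1)=\gcd(v,a^n-1),
\end{equation}
then $S_n(f_u)=S_n(f_v)$.
\end{theorem}

For a suitable linear function $R$, the converse holds as well.

\begin{theorem}\label{th:converse}
Let $N\geq1$ and $a\notin\{0,1\}$ be integers with $b=a+N\geq2$, and let $R(z)=(b-az)/N$. Then $(N,a,R)$ is admissible. The maps $f_u\in\QQ(z)$ are polynomials of degree $b$ if $a\geq2$, and rational functions of degree $N$ if $a<0$. Moreover, $S_n(f_u)=S_n(f_v)$ if and only if \eqref{eq:gcd} holds.
\end{theorem}

For instance, the polynomials
\[
f(z)=\frac{7z^2-2z^7}{5}\qquad\text{and}\qquad g(z)=z^2\left(\frac{7-2z}{5}\right)^5
\]
satisfy $S_n(f)=S_n(g)$ precisely when $4\nmid n$. In general, write $\ord_q(a)$ for the multiplicative order of $a$ modulo $q$, and put
\[
\Delta(f,g)=\{n\geq1: S_n(f)\neq S_n(g)\}.
\]

\begin{cor}\label{cor:orders}
Let $d\geq2$ and $m\geq 1$ be integers, and let $q>1$ be a prime power. Suppose that either
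\begin{enumerate}
\item[(a)] $q\leq d-2$, $\gcd(q,d)=1$, and $m=\ord_q(d)$; or
\item[(b)] $q$ divides $d$, and $m\geq2$ is the order of some unit modulo $q$.
\end{enumerate}
Then there are $f,g\in\QQ(z)$ of degree $d$ for which $\Delta(f,g)$ is the set of multiples of $m$. In case \textup{(a)} they may be taken to be polynomials. In particular, $m_d\geq m$, and in case \textup{(a)} also $m_d^{\poly}\geq m$.
\end{cor}

If the degree is allowed to vary, then the first disagreement can occur at any period whatever.

\begin{cor}\label{cor:anyset}
For any positive integers $n_1,\ldots,n_r$, there are polynomials $f,g\in\QQ[z]$ of the same degree such that $\Delta(f,g)$ consists of the positive integers divisible by at least one $n_i$.
\end{cor}

The relation between $z^aR(z^N)$ and $z^aR(z)^N$ goes back to Ritt~\cite{ritt}, and such semiconjugacies have been studied systematically by Pakovich~\cite{pak1,pak2}. The earlier work closest to ours is that of G.-R.~Zhang~\cite{zhang1}. He observed that, under conditions on the exponents, two polynomials related in this way have the same multipliers along an arithmetic progression of periods. The case of Theorem~\ref{th:compare} in which both sides of \eqref{eq:gcd} equal $1$ is essentially his observation. What we add is the comparison for arbitrary values of the greatest common divisor, the converse, and the resulting bounds for $m_d$.

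The phenomenon is not confined to isolated examples. We will see that it occurs in families of polynomials whose dimension grows linearly with $d$ when $q$ is fixed, and also among Blaschke products arbitrarily close to $z^d$.

The paper is arranged as follows. Section~\ref{background} collects background and derives Theorem~\ref{th:main} and the two corollaries from Theorem~\ref{th:converse}. Section~\ref{sec:symmetry} describes the periodic points of the maps \eqref{eq:fu}, and Section~\ref{sec:proofs} contains the proofs of Theorems~\ref{th:compare} and~\ref{th:converse}. We examine the limits of the construction in Section~\ref{sec:sharp}. Families of polynomials and Blaschke products are treated in Sections~\ref{sec:families} and~\ref{sec:blaschke}, respectively.

\section{Background on multiplier spectra and multiplicative orders}\label{background}

Let $\Rat_d$ be the variety of rational functions of degree $d\geq2$ over $\CC$.

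\begin{defn}
Let $f\in\Rat_d$, let $x\in\PP^1(\CC)$ be fixed by $f^n$, and let $z$ be a local holomorphic coordinate at $x$. The \emph{multiplier} of $f^n$ at $x$ is $(f^n)'(x)$, and the \emph{multiplicity} of $x$ is the order of vanishing of $f^n(z)-z$ at $x$. The multiset $S_n(f)$ contains the multiplier of each fixed point of $f^n$, repeated according to its multiplicity.
\end{defn}

Both the multiplier and the multiplicity are invariant under local holomorphic conjugacy. The elementary symmetric functions of $S_n(f)$ are regular functions on $\Rat_d$; see \cite[Section~4.5]{ads}. Hence the sets
\[
\{(f,g)\in\Rat_d\times\Rat_d: S_n(f)=S_n(g)\text{ for all }n\leq m\}
\]
are Zariski closed. They decrease with $m$ and therefore stabilize, and $m_d$ is the least index from which they are constant. It follows that
\begin{equation}\label{eq:min}
m_d\geq\min\Delta(f,g)\qquad\text{whenever }\Delta(f,g)\neq\emptyset.
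\end{equation}
The same inequality holds for $m_d^{\poly}$ if $f$ and $g$ are polynomials.

To find moduli $q$ for which $\ord_q(d)$ is large, we use two results from analytic number theory. The first says that Artin's conjecture on primitive roots holds for most bases~\cite{stephens}. Let $\pi_a(x)$ be the number of primes $p\leq x$ for which $a$ is a primitive root, and let $A=\prod_p\bigl(1-\frac{1}{p(p-1)}\bigr)>0$.

\begin{theorem}[\textbf{Stephens}]\label{th:stephens}
Fix $E>2$. If $x$ is large and $X>\exp\bigl(6(\log x\log\log x)^{1/2}\bigr)$, then
\[
\frac1X\sum_{1\leq a\leq X}\bigl(\pi_a(x)-A\li x\bigr)^2\ll_E\frac{x^2}{(\log x)^E}.
\]
\end{theorem}

The second concerns large prime factors of shifted primes~\cite{fouvry}.

\begin{theorem}[\textbf{Fouvry}]\label{th:fouvry}
There is a constant $c_0>0$ such that, for all large $x$, at least $c_0x/\log x$ primes $p\leq x$ have the property that $p-1$ has a prime factor greater than $p^{2/3}$.
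\end{theorem}

We can now reduce Theorem~\ref{th:main} and the two corollaries to Theorem~\ref{th:converse}, whose proof is independent of the arguments below.

\begin{proof}[Proof of Corollaries~\ref{cor:orders} and~\ref{cor:anyset}]
Let $q$ be a power of the prime $\ell$. For any integer $k$, the numbers $\gcd(q,k)$ and $\gcd(q/\ell,k)$ are different exactly when $q\mid k$. Thus, if $q\mid N$ and $\ell\nmid a$, the maps of Theorem~\ref{th:converse} satisfy
\begin{equation}\label{eq:delta}
\Delta(f_q,f_{q/\ell})=\{n\geq1: q\mid a^n-1\}=\{n\geq 1:\ord_q(a)\mid n\}.
\end{equation}

In case (a) of Corollary~\ref{cor:orders}, take $N=q$ and $a=d-q\geq2$. The maps are then polynomials of degree $d$, and $\ord_q(a)=m$. In case (b), choose an integer $b$ of order $m$ modulo $q$ with $2\leq b\leq q-1$, and take $N=d$ and $a=b-d<0$. The maps have degree $d$, and $a\equiv b\pmod q$. In both cases the result follows from \eqref{eq:delta} and \eqref{eq:min}.

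For Corollary~\ref{cor:anyset}, Dirichlet's theorem provides distinct primes $q_i\equiv1\pmod{n_i}$. By the Chinese remainder theorem there is an integer $a\geq2$ with $\ord_{q_i}(a)=n_i$ for each $i$. Put $N=q_1\cdots q_r$. By Theorem~\ref{th:converse}, we have $n\in\Delta(f_N,f_1)$ if and only if some $q_i$ divides $a^n-1$, that is, if and only if some $n_i$ divides $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Part (a) is trivial for $d=2$. For an odd prime $d$, apply Corollary~\ref{cor:orders}(b) with $q=d$ and $m=d-1$.

For part (b), fix $0<\eta<1/4$, let $X$ be large, and set
\[
x_1=(1-2\eta)X,\qquad x_2=(1-\eta)X-2.
\]
Call an integer $d\in((1-\eta)X,X]$ \emph{exceptional} if it is not a primitive root modulo any prime in $(x_1,x_2]$. For such $d$ we have $\pi_d(x_1)=\pi_d(x_2)$. Hence, for at least one $i\in\{1,2\}$,
\[
|\pi_d(x_i)-A\li x_i|\geq\frac A2(\li x_2-\li x_1)\gg_\eta\frac{X}{\log X}.
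\]
Theorem~\ref{th:stephens} with $E=3$ shows that the number of exceptional $d$ is $O_\eta(X/\log X)$. Every other $d$ in the interval is a primitive root modulo a prime $q$ with $(1-2\eta)d<q\leq d-2$. For these $d$, Corollary~\ref{cor:orders}(a) gives
\[
m_d^{\poly}\geq q-1\geq(1-3\eta)d.
\]
Summing over $X=(1-\eta)^{-j}$, we see that the integers violating this inequality have density zero. Since $\eta$ is arbitrarily small, (b) follows.

For part (c) we may assume that $d$ is large, because $m_d^{\poly}\geq1$. The integer
\[
M=d\prod_{1\leq j\leq d^{1/3}}(d^j-1)
\]
has $O(\log M)=O(d^{2/3}\log d)$ prime factors. By the prime number theorem, there are at most $c_0d/(2\log d)$ primes below $c_0d/4$. Theorem~\ref{th:fouvry}, with $x=d-2$, therefore provides a prime $q\nmid M$ such that $c_0d/4\leq q\leq d-2$ and such that $q-1$ has a prime factor $P>q^{2/3}$. Because $q\nmid M$, we have
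\[
\ord_q(d)>d^{1/3}>(q-1)/P.
\]
A divisor of $q-1$ that is prime to $P$ divides $(q-1)/P$. Thus $P$ divides $\ord_q(d)$, and Corollary~\ref{cor:orders}(a) yields $m_d^{\poly}\geq P>(c_0d/4)^{2/3}$.
\end{proof}

Prime powers give explicit linear bounds with no analytic input. For example, if $d\geq 5$ is congruent to $2$ or $5$ modulo $9$, then $d$ is a primitive root modulo every power of $3$. Taking for $q$ the largest such power not exceeding $d-2$, we find that $m_d^{\poly}\geq 2q/3>2(d-2)/9$.

\section{Background on maps with rotational symmetry}\label{sec:symmetry}

Fix an admissible triple $(N,a,R)$, and define $f_u$ by \eqref{eq:fu}. We write $\mu_u$ for the group of $u$th roots of unity. As usual $\gcd(u,0)=u$; this convention is needed only when $a=-1$.

\begin{lemma}\label{lem:basic}
Let $v\mid u\mid N$ and $n\geq1$.
\begin{enumerate}
\item[(a)] We have $f_u^n(z)^{u/v}=f_v^n(z^{u/v})$.
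\item[(b)] For $\xi\in\mu_u$, we have $f_u^n(\xi z)=\xi^{a^n}f_u^n(z)$.
\item[(c)] The degree $d$ of $f_u$ is independent of $u$, and $d\geq\max\{2,N\}$.
\item[(d)] The point $\infty$ is fixed by $f_u$, with multiplier $0$. The same is true of the point $0$ if $a\geq2$, whereas $f_u(0)=\infty$ if $a<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $n=1$, both sides of (a) equal $z^{au/v}R(z^u)^{N/v}$, and (b) is clear from \eqref{eq:fu}. Both identities extend to all $n$ by induction.

Taking degrees in (a) shows that $\deg f_u=\deg f_1$, and this is at least $2$ by admissibility. The nonconstant function $R$ has a zero and a pole. Neither is at $0$, and they are not both at $\infty$. Hence $f_1=z^aR^N$ has a zero or a pole of order at least $N$ in $\CC^\times$, which proves (c).

Finally, $f_u$ has order $a$ at $0$, and it has a pole at $\infty$ of the same order as $f_1$. This gives (d).
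\end{proof}

In particular, the contribution of $\{0,\infty\}$ to $S_n(f_u)$ is independent of $u$. It consists of two zeros if $a\geq2$, and of one zero if $a<0$. To describe the other fixed points, let $X_n$ be the set of fixed points of $f_1^n$ in $\CC^\times$.

\begin{lemma}\label{lem:local}
If $y\in\CC^\times$ is fixed by $f_u^n$, then $x=y^u$ belongs to $X_n$. Moreover, $f_u^n$ at $y$ and $f_1^n$ at $x$ have the same multiplier and the same multiplicity.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:basic}(a), we have $f_u^n(z)^u=f_1^n(z^u)$, so $x\in X_n$. Since $z\mapsto z^u$ is biholomorphic near $y$, this identity is a local conjugacy between the two germs.
\end{proof}

It remains to count the points $y$ lying over a given $x\in X_n$. Choose $w\in\CC^\times$ with $w^N=x$. Lemma~\ref{lem:basic}(a) gives $f_N^n(w)^N=x$, and so
\begin{equation}\label{eq:theta}
f_N^n(w)=\theta_x w\qquad\text{for some }\theta_x\in\mu_N.
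\end{equation}
For each $n$ and each $x\in X_n$ we make one such choice of $w$, to be used for all divisors $u$ of $N$ at once.

\begin{lemma}\label{lem:count}
Let $x\in X_n$, let $u\mid N$, and put $\delta=\gcd(u,a^n-1)$. The number of distinct fixed points $y$ of $f_u^n$ with $y^u=x$ is $\delta$ if $\theta_x^{N/\delta}=1$, and is $0$ otherwise.
\end{lemma}

\begin{proof}
The solutions of $y^u=x$ are the points $y=\xi w^{N/u}$ with $\xi\in\mu_u$. By parts (b) and (a) of Lemma~\ref{lem:basic}, followed by \eqref{eq:theta},
\[
f_u^n(\xi w^{N/u})=\xi^{a^n}f_N^n(w)^{N/u}=\xi^{a^n}\theta_x^{N/u}w^{N/u}.
\]
Thus $y$ is fixed if and only if
\begin{equation}\label{eq:xi}
\xi^{a^n-1}=\theta_x^{-N/u}.
\end{equation}
The endomorphism $\xi\mapsto\xi^{a^n-1}$ of the cyclic group $\mu_u$ has kernel $\mu_\delta$ and image $\mu_{u/\delta}$. Hence \eqref{eq:xi} has $\delta$ solutions if $\theta_x^{N/u}\in\mu_{u/\delta}$, and none otherwise. That condition is equivalent to $\theta_x^{N/\delta}=1$.
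\end{proof}

\section{Proof of Theorems~\ref{th:compare} and~\ref{th:converse}}\label{sec:proofs}

The point of Lemma~\ref{lem:count} is that $u$ enters its conclusion only through $\delta$. This is true both of the number of lifts of $x$ and of the condition for a lift to exist.

\begin{proof}[Proof of Theorem~\ref{th:compare}]
Let $\delta=\gcd(u,a^n-1)$. By Lemmas~\ref{lem:local} and~\ref{lem:count}, the contribution of $\CC^\times$ to $S_n(f_u)$ consists of $\delta$ copies of the multiset
\[
\bigl\{(f_1^n)'(x): x\in X_n,\ \theta_x^{N/\delta}=1\bigr\},
\]
in which each $x$ is counted with its multiplicity as a fixed point of $f_1^n$. Under hypothesis \eqref{eq:gcd}, the same description applies to $f_v$. The contributions of $\{0,\infty\}$ agree by Lemma~\ref{lem:basic}(d), and so $S_n(f_u)=S_n(f_v)$.
\end{proof}

For the converse, we show that $\delta$ can be recovered by counting superattracting points.

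\begin{proof}[Proof of Theorem~\ref{th:converse}]
Since $a\neq0$ and $b\geq 2$, the function $R$ is nonconstant, $R(0)=b/N\neq0$, and $z^aR(z)^N$ has a pole of order $b$ at $\infty$. Thus the triple is admissible. If $a\geq2$, each $f_u$ is a polynomial of degree $b$. If $a<0$, then
\[
f_N(z)=\frac{b-az^N}{Nz^{N-b}}
\]
is in lowest terms and has degree $N$. By Lemma~\ref{lem:basic}(c), so does every $f_u$.

A direct computation gives
\[
\frac{f_1'(z)}{f_1(z)}=\frac az-\frac{Na}{b-az}=\frac{ab\,(1-z)}{z(b-az)}.
\]
The critical points of $f_1$ in $\CC^\times$ are therefore $1$ and, if $N>1$, also $b/a$. The point $1$ is fixed, since $R(1)=1$. The point $b/a$ maps into the forward invariant set $\{0,\infty\}$, so it is not periodic. A cycle has multiplier $0$ exactly when it contains a critical point. Consequently, $x=1$ is the only point of $X_n$ at which $(f_1^n)'$ vanishes.

For $x=1$ we may take $w=1$ in \eqref{eq:theta}, and then $\theta_x=1$ because $f_N(1)=1$. By Lemmas~\ref{lem:local} and~\ref{lem:count}, the map $f_u^n$ has exactly $\gcd(u,a^n-1)$ fixed points of multiplier $0$ in $\CC^\times$. Each has multiplicity one, since its multiplier is not $1$. The number of zeros in $S_n(f_u)$ is thus
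\[
\gcd(u,a^n-1)+\begin{cases}2&\text{if }a\geq2,\\ 1&\text{if }a<0.\end{cases}
\]
Hence $S_n(f_u)=S_n(f_v)$ implies \eqref{eq:gcd}. The other implication is Theorem~\ref{th:compare}.
\end{proof}

\section{Sharpness of the bounds in Theorem~\ref{th:main}}\label{sec:sharp}

We do not know whether $m_d=O(d)$, or whether equality holds in Theorem~\ref{th:main}(a) for large primes $d$. However, the bound $d-1$ is the most that criterion \eqref{eq:gcd} can produce, whatever admissible triple is used.

\begin{theorem}\label{th:limit}
Let $(N,a,R)$ be admissible, let $d$ be the common degree of the maps \eqref{eq:fu}, and let $u$ and $v$ divide $N$. If \eqref{eq:gcd} holds for all $n\leq d-1$, then $S_n(f_u)=S_n(f_v)$ for all $n\geq1$.
\end{theorem}

\begin{proof}
Suppose that \eqref{eq:gcd} fails for some $n$. Then there is a prime power $q>1$ dividing $a^n-1$ and exactly one of $u$ and $v$. It follows that \eqref{eq:gcd} also fails at $\ord_q(a)$. But $\ord_q(a)\leq q-1\leq N-1\leq d-1$ by Lemma~\ref{lem:basic}(c), contrary to hypothesis. So \eqref{eq:gcd} holds for all $n$, and Theorem~\ref{th:compare} applies.
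\end{proof}

Theorem~\ref{th:limit} does not bound the first period of disagreement for all pairs $f_u,f_v$, because the converse of Theorem~\ref{th:compare} fails for some choices of $R$.

\begin{example}
Take $N=3$, $a=2$, and $R(z)=z^3+1$, so that
\[
f_3(z)=z^2(z^9+1)\qquad\text{and}\qquad f_1(z)=z^2(z^3+1)^3.
\]
Condition \eqref{eq:gcd} fails for $n=2$. However, these are also the maps attached to the divisors $9$ and $3$ for the triple $(9,2,z+1)$. Their spectra therefore agree whenever $6\nmid n$.
\end{example}

For small degrees, Corollary~\ref{cor:orders} gives more precise information than Theorem~\ref{th:main}. In particular, it shows that the exceptional loci in the theorems of Huguin and Zhang contain pairs whose full spectra are different.

\begin{cor}\label{cor:small}
For every $d\geq7$ there are polynomials $f,g\in\QQ[z]$ of degree $d$ with $S_1(f)=S_1(g)$ and $S_2(f)=S_2(g)$, but with different multiplier spectra.
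\end{cor}

\begin{proof}
By Corollary~\ref{cor:orders}(a), it suffices to find a prime $q\leq d-2$ not dividing $d(d^2-1)$. We may take $q=5$ for $d=7,8$, then $q=7$ for $9\leq d\leq12$, and $q=11$ for $d=13,14$.

For $d\geq15$, let $p\geq13$ be the largest prime not exceeding $d-2$. Bertrand's postulate gives $d\leq2p$. The product of the primes up to $p$ exceeds $8p^3$. Indeed, this holds for $p=13$, and passing to the next prime multiplies the product by more than $8$ and $p^3$ by less than $8$. The product is therefore larger than $d^3$, and cannot divide $d(d^2-1)$.
\end{proof}

\section{Families of polynomials}\label{sec:families}

The special choice of $R$ in Theorem~\ref{th:converse} served only to tell two spectra apart. Since that is an open condition, the examples deform.

\begin{theorem}\label{th:families}
Let $q\leq d-2$ be a positive power of a prime $\ell\nmid d$, and put
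\[
m=\ord_q(d),\qquad t=\lfloor(d-2)/q\rfloor,\qquad a=d-qt.
\]
For all $R$ in a dense Zariski open subset of the monic polynomials of degree $t$, the degree $d$ polynomials
\[
f(z)=z^aR(z^q)\qquad\text{and}\qquad g(z)=z^aR(z^{q/\ell})^\ell
\]
satisfy $\min\Delta(f,g)=m$. The conjugacy classes of these maps $f$ form a family of dimension $t$.
\end{theorem}

\begin{proof}
Note that $a\geq2$ and $a\equiv d\pmod q$. For any polynomial $R$ of degree $t$ with $R(0)\neq0$, the triple $(q,a,R)$ is admissible. Theorem~\ref{th:compare} then gives $S_n(f)=S_n(g)$ whenever $m\nmid n$. The condition $S_m(f)\neq S_m(g)$ is Zariski open in $R$, so it suffices to satisfy it for one monic $R$.

First take $R(z)=\bigl((d-az)/(qt)\bigr)^t$. Then $f$ and $g$ are the maps $f_q$ and $f_{q/\ell}$ of Theorem~\ref{th:converse} for $N=qt$, and hence $S_m(f)\neq S_m(g)$ by \eqref{eq:delta}. For $\kappa\in\CC^\times$, replacing $R(z)$ by $\kappa^{a-1}R(\kappa^qz)$ conjugates $f$ by $z\mapsto\kappa z$ and $g$ by $z\mapsto\kappa^\ell z$. It also multiplies the leading coefficient of $R$ by $\kappa^{d-1}$, so a suitable $\kappa$ makes $R$ monic.

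Finally, when $R$ is monic, $f$ is monic and has no term of degree $d-1$. A conjugacy class contains only finitely many polynomials of this form, and $f$ determines $R$. This proves the assertion about the dimension.
\end{proof}

For example, if $d\geq 7$ and $d\equiv\pm2\pmod5$, we obtain a family of dimension $\lfloor(d-2)/5\rfloor$ of pairs whose spectra first differ in period four.

\section{Blaschke products and length spectra}\label{sec:blaschke}

In Theorem~\ref{th:converse}, the spectra were distinguished by their superattracting cycles. They can also be distinguished by repelling cycles, for maps that are small perturbations of $z^d$.

\begin{theorem}\label{th:blaschke}
Let $q\leq d-2$ be a positive power of a prime $\ell\nmid d$. Every neighborhood of $z^d$ in $\Rat_d$, for the complex topology, contains Blaschke products $f$ and $g$, expanding on the unit circle, such that $\Delta(f,g)$ is the set of multiples of $\ord_q(d)$.
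\end{theorem}

\begin{proof}
Take $N=q$, $a=d-q\geq2$, and $R(z)=(z+s)/(1+sz)$ with $0<s<1$. This triple is admissible. Each $f_u$ is a Blaschke product of degree $d$, and $f_u\to z^d$ in $\Rat_d$ as $s\to0$. On the unit circle,
\begin{equation}\label{eq:circle}
\frac{zf_u'(z)}{f_u(z)}=a+q\,\frac{1-s^2}{|1+sz^u|^2}\geq\rho,\qquad\text{where }\rho=a+q\,\frac{1-s}{1+s}>1,
\end{equation}
with equality if and only if $z^u=1$. In particular, $f_u$ is expanding there.

A circle map of degree $d^n$ has at least $d^n-1$ fixed points. Hence all fixed points of $f_u^n$ other than $0$ and $\infty$ lie on the circle and are simple. The multiplier at such a point $y$ is the product of the quantities \eqref{eq:circle} at $y,f_u(y),\ldots,f_u^{n-1}(y)$. It equals $\rho^n$ exactly when all of these points lie in $\mu_u$.

Because $R(1)=1$, the map $f_u$ acts on $\mu_u$ by $y\mapsto y^a$. So $\rho^n$ occurs in $S_n(f_u)$ once for each $y\in\mu_u$ with $y^{a^n-1}=1$, that is, exactly $\gcd(u,a^n-1)$ times. Combined with Theorem~\ref{th:compare}, this shows that $S_n(f_u)=S_n(f_v)$ if and only if \eqref{eq:gcd} holds. As in \eqref{eq:delta}, the maps $f=f_q$ and $g=f_{q/\ell}$ have the required property.
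\end{proof}

\begin{remark}
The \emph{length spectrum}, studied by Ji and Xie in \cite{jx1}, records only the absolute values of the multipliers. In Theorem~\ref{th:converse} we separated two spectra by counting zeros, and in Theorem~\ref{th:blaschke} all multipliers are nonnegative real numbers. In both cases the length spectra therefore differ at exactly the same periods as the multiplier spectra. Thus the lower bounds of Theorem~\ref{th:main} apply equally to the number of initial periods needed to determine a length spectrum.
\end{remark}

\end{document}
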